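\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\medskip\noindent{\bf Proof.}~~}
\def\qed{\hfill\vrule height3pt width6pt depth2pt\medskip}
\def\claim#1{\medskip\noindent(#1)\enspace}
\newcommand{\Rm}{\mathcal{R}_{\min}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{section}

\begin{document}
\title{Exact saturation numbers for Ramsey-minimal graphs\\ and the Hanson--Toft conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $sat(n,\Rm(H_1,H_2))$ be the least size of an $n$-vertex graph that is edge-maximal subject to having a red/blue edge-coloring with no red $H_1$ and no blue $H_2$. Let $\T_k$ be the family of trees of order $k$. For $k\ge5$, Rolek and Song determined $sat(n,\Rm(K_3,\T_k))$ up to an additive error of order $k^2$. We find its exact value for all $k\ge5$ and $n\ge\frac54k^2+65k+250$. The coefficient $\frac54$ is best possible: below this threshold a second construction takes over, and we determine the function up to $O(k\log k)$ for all $n\ge28k$. We also prove that
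$sat(n,\Rm(K_t,\T_k))=\left(\frac{4t-9}{2}+\frac12\lceil\frac k2\rceil\right)n+O_t(k^2)$ for all $t,k\ge3$, as conjectured by Song and Zhang. Finally, we show that $sat(n,\Rm(K_t,K_t))\le t^{O(\log t)}n+O_t(1)$. This disproves the 1987 conjecture of Hanson and Toft that motivated these problems.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $e(G)$ for the number of edges of $G$, and $N_G(v)$ and $d_G(v)$ for the neighborhood and degree of $v$. For disjoint vertex sets $A$ and $B$, the number of edges between them is $e_G(A,B)$. We call $A$ {\sl complete} to $B$ if all these edges are present, and {\sl anti-complete} to $B$ if none is. We put $[n]=\{1,\dots,n\}$.

The notation $G\to(H_1,\dots,H_q)$ means that each $q$-coloring of $E(G)$ has a copy of $H_i$ in color $i$ for some $i$. If $H_i$ is a family of graphs, a copy of any member counts. The subgraph-minimal graphs with this property form the family $\Rm(H_1,\dots,H_q)$. A graph $G$ is {\sl $\Rm(H_1,\dots,H_q)$-saturated} if $G\not\to(H_1,\dots,H_q)$ but $G+e\to(H_1,\dots,H_q)$ for each non-edge $e$. Non-complete graphs of this kind are called {\sl $(H_1,\dots,H_q)$-co-critical} \cite{GSS}. The least size of a saturated graph of order $n$ is $sat(n,\Rm(H_1,\dots,H_q))$. The study of this function goes back to the following conjecture.

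\begin{conj}[Hanson and Toft \cite{HT}]\label{HTC}
If $r=r(K_{t_1},\dots,K_{t_q})$ is the Ramsey number and $n\ge r$, then
$sat(n,\Rm(K_{t_1},\dots,K_{t_q}))=(r-2)n-\binom{r-1}{2}$.
\end{conj}

Chen, Ferrara, Gould, Magnant and Schmitt \cite{Chen} proved the case $(K_3,K_3)$ for $n\ge56$. Song conjectured in \cite{CSS} that the corresponding co-critical graphs have minimum degree at least $r-2$, and recently showed \cite{Song} that this would imply Conjecture~\ref{HTC} up to an additive constant.

Let $\T_k$ be the family of all trees of order $k$. Throughout the paper, $m:=\lceil k/2\rceil$. It was shown in \cite{Chen} that $sat(n,\Rm(K_3,\T_3))=\lfloor5n/2\rfloor-5$ for $n\ge11$. Rolek and Song \cite{RS} proved that $sat(n,\Rm(K_3,\T_4))=\lfloor5n/2\rfloor$ for $n\ge18$, and obtained the following estimate for larger $k$.

\begin{thm}[Rolek and Song \cite{RS}]\label{RS}
If $k\ge5$ and $n\ge2k+m(m+1)-2$, then
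\[-\frac{(m+3)k}{2}+2\le sat(n,\Rm(K_3,\T_k))-\frac{m+3}{2}\,n\le2k^2-6k+\frac32-m\Big(k-\frac m2-1\Big).\]
\end{thm}

These two bounds are roughly $-k^2/4$ and $13k^2/8$. For larger cliques the best known result is the following.

\begin{thm}[Song and Zhang \cite{SZ}]\label{SZ}
If $t\ge4$ and $k\ge\max\{6,t\}$, then $sat(n,\Rm(K_t,\T_k))\ge\frac{4t-9+m}{2}\,n-O_{t,k}(1)$. The coefficient of $n$ is best possible when $t\in\{4,5\}$.
\end{thm}

Song and Zhang conjectured that this coefficient is correct for all $t,k\ge3$.

Call a graph {\sl $\T_k$-saturated} if its components are cliques of order at most $k-1$, any two of which have at least $k$ vertices in total. Let $s_k(n)$ be the least size of such a graph of order $n$, and put
\[f(n,k):=2n+s_k(n-k+1)+\frac{3k^2-13k+4}{2}.\]
Our first main result closes the gap in Theorem~\ref{RS}.

\begin{thm}\label{exact}
If $k\ge5$ and $n\ge\frac54k^2+65k+250$, then $sat(n,\Rm(K_3,\T_k))=f(n,k)$. Explicitly, let $\rho$ be the remainder of $n-k+1$ modulo $m$. Then
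\[f(n,k)=\frac{m+3}{2}\,n+\frac{3k^2-13k+4-(m-1)(k-1)}{2}+
\begin{cases}-(m-1)/2&\text{if $k$ is odd and }\rho=m-1,\\ \rho(m+1)/2&\text{otherwise.}\end{cases}\]
\end{thm}

The next theorem describes what happens for smaller $n$.

\begin{thm}\label{range}
If $k\ge5$ and $n\ge28k$, then
\[sat(n,\Rm(K_3,\T_k))=\min\{f(n,k),\ s_k(n)+3n\}+O(k\log k),\]
where the implied constant is absolute. In particular, the coefficient $\frac54$ in Theorem~\ref{exact} cannot be replaced by a smaller one.
\end{thm}

We then confirm the conjecture of Song and Zhang.

\begin{thm}\label{allt}
For all $t,k\ge3$ and $n>(t-1)(k-1)$, we have $sat(n,\Rm(K_t,\T_k))=\frac{4t-9+m}{2}\,n+O_t(k^2)$.
\end{thm}

The construction for Theorem~\ref{allt} attaches a rigid graph of bounded order to a small set of vertices, which is the neighborhood of almost every other vertex. The same plan works when both forbidden graphs are cliques.

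\begin{thm}\label{false}
For every $t\ge4$ there is an integer $d\le(2t)^{4\log_2(2t)+3}$ with the following property. For all large $n$, some $(K_t,K_t)$-co-critical graph of order $n$ has all but $O_t(1)$ of its vertices of degree $d$, and has at most $dn+O_t(1)$ edges.
\end{thm}

Since $r(K_t,K_t)>2^{t/2}$ by \cite{Erdos}, we have $d<r(K_t,K_t)-2$ when $t\ge1100$. So Conjecture~\ref{HTC} and the minimum degree conjecture are both false for every such $t$.

For the pair $(K_t,\T_k)$ it is convenient to replace colorings by partitions. A partition $\cP$ of $V(G)$ is {\sl admissible} if its parts, called {\sl blocks}, have order at most $k-1$, and each $K_t$ in $G$ has two vertices in a common block. By considering blue components, we see that $G\not\to(K_t,\T_k)$ if and only if $G$ has an admissible partition. The {\sl cross graph} of $\cP$ is the $K_t$-free spanning subgraph formed by the edges between distinct blocks. We write $D(v)$ for the block of $\cP$ containing $v$. Two vertices are {\sl linked} if they lie in distinct blocks and their common neighborhood in the cross graph contains a $K_{t-2}$ of that graph. Parts (a) and (b) of the following lemma are essentially in \cite{RS,SZ}.

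\begin{lem}\label{basic}
Let $t,k\ge3$. In (a)--(c), let $G$ be $(K_t,\T_k)$-co-critical of order $n$, and let $\cP$ be an admissible partition of $G$ with cross graph $H$.
\begin{itemize}
\item[(a)] Every block is a clique.
\item[(b)] Any two non-adjacent vertices of $G$ are linked.
\item[(c)] If $\cP$ has as few blocks as possible, then any two blocks have at least $k$ vertices in total, and $e(G)\ge s_k(n)+e(H)$.
\item[(d)] If a graph $G_0$ of order greater than $(t-1)(k-1)$ has exactly one admissible partition, then it can be made co-critical by adding edges, none of which joins a pair that is linked in $G_0$.
\end{itemize}
\end{lem}

\pf If (a) or (b) fails for a pair $u,v$, then $\cP$ is admissible for $G+uv$. Merging two blocks of total order at most $k-1$ preserves admissibility, which gives (c). For (d), add edges as long as an admissible partition exists. That partition is always the one of $G_0$, so no linked pair is joined. The final graph is not complete, because an admissible partition of a complete graph has at most $t-1$ blocks.\qed

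Section~\ref{tools} contains the tools for our lower bounds. Theorems~\ref{exact}, \ref{range}, \ref{allt} and \ref{false} are proved in Sections~\ref{s:exact}, \ref{s:range}, \ref{s:allt} and \ref{s:false}, respectively.

\section{$\T_k$-saturated graphs and cross graphs}\label{tools}

Put $\eta(x):=x(x-m)/2$ and $\sigma(n):=s_k(n)-(m-1)n/2$. Since $\binom x2=(m-1)x/2+\eta(x)$, the number $\sigma(n)$ is the minimum of $\sum\eta(|D|)$ over $\T_k$-saturated graphs of order $n$, where $D$ runs over the components.

\begin{lem}\label{sk}
For $k\ge3$ and all $n$, we have $|\sigma(n)|\le k^2$. Suppose that $k\ge5$ and $n\ge3m^2/2$, and let $\rho$ be the remainder of $n$ modulo $m$. Then $\sigma(n)=-(m-1)/2$ if $k$ is odd and $\rho=m-1$, and $\sigma(n)=\rho(m+1)/2$ otherwise.
\end{lem}

\pf At most one component has order less than $m$, so $\sigma(n)\ge-m^2/8$. Take $\lfloor n/m\rfloor$ cliques of order $m$. Add the remaining vertices to one of them if there is room, and otherwise let them form a clique of their own. This gives $\sigma(n)\le k^2$.

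The stated exact values are attained by cliques of order $m$ together with one clique of order $m-1$, or with $\rho$ cliques of order $m+1$. For the lower bound, let $x$ be the least order of a component. Note that $\eta(y)\ge(m+1)(y-m)/2$ for integers $y\ge m$. If $x\ge m$, the sum is therefore at least $\rho(m+1)/2$. If $k$ is odd and $x=m-1$, it is at least $-(m-1)/2+\rho'(m+1)/2$, where $\rho'$ is the remainder of $\rho+1$ modulo $m$, and this suffices. In the remaining cases every other component has order $y\ge m+1$, and so $\eta(y)\ge y/2$. The sum is then at least
\[\frac{n-x(m+1-x)}2\ge\frac{n-(m+1)^2/4}{2}\ge\frac{m^2-1}{2},\]
which again suffices.\qed

We use two classical results.

\begin{thm}[Hajnal \cite{Hajnal}]\label{Haj}
If $I$ and $U$ are the intersection and the union of all maximum cliques of a graph with clique number $\omega$, then $|I|+|U|\ge2\omega$.
\end{thm}

\begin{thm}[Frankl \cite{Frankl}]\label{skew}
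Let $A_1,\dots,A_p$ be sets of size at most $a$ and let $B_1,\dots,B_p$ be sets of size at most $b$. If $A_j\cap B_j=\emptyset$ for all $j$, and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $p\le\binom{a+b}{b}$.
\end{thm}

For the rest of this section, $G$ is $(K_t,\T_k)$-co-critical of order $n$, where $t,k\ge3$. Necessarily $n>(t-1)(k-1)$. We let $\cP$ be an admissible partition with as few blocks as possible, and $H$ its cross graph. The idea of applying Theorem~\ref{Haj} to neighborhoods in $H$ is from \cite{SZ}. The next lemma needs no relation between $t$ and $k$.

\begin{lem}\label{mindeg}
$\delta(H)\ge2t-4$.
\end{lem}

\pf Suppose that $N:=N_H(v)$ has at most $2t-5$ vertices, and let $D:=D(v)$. Some vertex lies outside $D\cup N$, and every such vertex is linked to $v$. So $H[N]$ has clique number $t-2$. Let $I$ and $U$ be the intersection and the union of its maximum cliques, and let $j:=|I|$. In $H$, the clique $I$ is complete to $U\setminus I$ and to $V(G)\setminus(D\cup N)$. Hence $D(x)\subseteq N$ and $D(x)\cap U=\{x\}$ for each $x\in I$. By Theorem~\ref{Haj},
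\[2t-5\ge|N|\ge|U|+\sum_{x\in I}(|D(x)|-1)\ge2t-4+\sum_{x\in I}(|D(x)|-2).\]
By Lemma~\ref{basic}(c), at most one block is a singleton. So $D(x)=\{x\}$ for some $x\in I$, and equality holds throughout. Thus $N=U\cup J$, where $J$ is the union of the $j$ blocks meeting $I$. In particular, $I$ is complete in $H$ to $R:=V(G)\setminus(D\cup J)$.

Replace the blocks $\{x\}$ and $D$ by $\{x\}\cup(D\setminus\{v\})$ and $\{v\}$, and add all missing edges at $x$. Consider a clique whose vertices lie in distinct new blocks. It has at most $j$ vertices in $(J\cup D)\setminus\{v\}$, and at most $t-1-j$ in $R$. If it contains $v$, then its vertices in $R$ lie in $U\setminus I$, so there are at most $t-2-j$ of them. The new partition is therefore admissible. Since $G$ is co-critical, no edge at $x$ was missing.

It follows that $H-x$ is $K_{t-1}$-free. Let $uw$ be a non-edge of $G$. Starting again from $\cP$, move $u$ into the block $\{x\}$. A $K_t$ in $G+uw$ meeting $t$ distinct blocks would either avoid $u$ and lie in $H$, or contain $u$ and yield a $K_{t-1}$ in $H-x$. Both are impossible, so $G+uw$ has an admissible partition, a contradiction.\qed

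Day \cite{Day} proved that $K_t$-saturated graphs of minimum degree $q$ have at least $qn-O_q(1)$ edges, and Song and Zhang \cite{SZ} extended this to cross graphs. We need an error term that is linear in $k$. We obtain it from set pairs, which Calbet \cite{Calbet} used to improve the constant in Day's theorem.

\begin{lem}\label{count}
Let $q\ge t-1$, $a=\binom{2q-1}{t-2}$ and $b=\binom{q-1}{t-2}$. Then
\[e(H)\ge\sum_{v\in V(H)}\min\{d_H(v),q\}-q\binom{a+b}{b}(k+2q-2).\]
\end{lem}

\pf All adjacencies refer to $H$. We choose edges $w_1p_1,w_2p_2,\dots$ for as long as possible, as follows. Put $S_j:=\bigcup_{i<j}N(w_i)$ and $X_j:=S_j\cup\bigcup_{i<j}D(w_i)$. We require
\[d(w_j)\le2q-1,\qquad p_j\notin X_j,\qquad|N(p_j)\cap S_j|\le q-1.\]
Let $A_j$ and $B_j$ be the sets of $(t-2)$-cliques in $N(w_j)$ and in $N(p_j)\cap S_j$, respectively. They are disjoint because $H$ is $K_t$-free. For $i<j$, the vertices $w_i$ and $p_j$ are linked, so $A_i\cap B_j\neq\emptyset$. By Theorem~\ref{skew}, the process has at most $\binom{a+b}{b}$ steps. The final sets $S$ and $X$ therefore satisfy $|X|\le\binom{a+b}b(k+2q-2)$.

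Let $V_1$ consist of the vertices outside $X$ with at least $q$ neighbors in $S$, and let $V_2:=V(H)\setminus(X\cup V_1)$. Give each edge between $X$ and $V_1$ to its end in $V_1$. Give each edge with exactly one end in $V_2$ to that end. Share each edge inside $V_2$ equally between its ends. Every vertex of $V_1$ receives at least $q$, and so does every vertex of $V_2$ of degree at least $2q$. Any other vertex $w\in V_2$ has no neighbor in $V_2$, since the process has stopped, and so receives $d(w)$. Summing over $V_1\cup V_2$ proves the lemma.\qed

When $t=3$, call two vertices {\sl twins} if they lie in distinct blocks, have degree two in $H$, and have the same neighborhood in $H$.

\begin{cor}\label{notwins}
If $t=3$ and there are no twins, then $e(H)\ge3n-70k-245$.
\end{cor}

\pf We show that at most seven blocks contain a vertex of degree two in $H$. Lemma~\ref{mindeg} and Lemma~\ref{count} with $q=3$ then give $e(H)\ge3n-7(k-1)-63(k+4)$, as required.

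Let $N_H(v)=\{y,z\}$, so that $yz\notin E(H)$. A vertex of degree two outside $D(v)\cup D(y)\cup D(z)$ is linked to $v$ and is not its twin, so it is adjacent to exactly one of $y,z$. If the assertion fails, we may assume that three such vertices $w_1,w_2,w_3$, in distinct blocks, have $N_H(w_i)=\{y,p_i\}$. The $p_i$ are distinct, since there are no twins. As $w_i$ is linked to $z$, we have $p_iz\in E(H)$ for each $i$. We may assume that $p_1\notin D(w_2)$. Since $H$ is triangle-free, $p_1$ is adjacent in $H$ to neither $y$ nor $p_2$. So $p_1$ and $w_2$ are neither adjacent nor linked, a contradiction.\qed

\section{Proof of Theorem~\ref{exact}}\label{s:exact}

In this section and the next, $t=3$ and $k\ge5$. We often use the following immediate consequence of the definition of an admissible partition.

\claim{$*$} {\sl If a connected subgraph is complete to a vertex $x$ and avoids the block of $x$, then it lies in a single block.}\medskip

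We begin with the upper bound, which holds for all $n\ge2k$. The construction extends the graph $G_{even}$ used for $k=4$ in \cite{RS}. Let $F$ be a $\T_k$-saturated graph with $n-k+1$ vertices and $s_k(n-k+1)$ edges. It has a component $Z$ of order at least $m\ge3$. Choose $z\in Z$ and a set $B\subseteq V(F)\setminus\{z\}$ of size $k-1$ containing $Z\setminus\{z\}$. Let $A:=V(F)\setminus(B\cup\{z\})$, which is nonempty. Form $G$ from $F$ by adding a disjoint clique $Y=\{y\}\cup C$ of order $k-1$, and joining $y$ to $A\cup B$, $z$ to $A\cup C$, and $B$ to $C$. Then
\[e(G)=s_k(n-k+1)+\binom{k-1}2+(n-k)+(n-k-1)+(k-1)(k-2)=f(n,k).\]
Let $\cP$ consist of $Y$ and the components of $F$. Its cross graph is the blow-up of a $5$-cycle with parts $\{y\},A,\{z\},C,B$. So $\cP$ is admissible and every non-adjacent pair is linked.

Let $\cQ$ be any admissible partition, and let $Y'$ be its block containing $y$. Suppose that $C\not\subseteq Y'$. Then $(B\cup C)\setminus Y'$ is connected, so by $(*)$ it lies in one block $W$. Since $|B\cup C|=2k-3$, we get $Y'\cup W=\{y\}\cup B\cup C$. Hence the clique $C\cup(Z\setminus\{z\})$ avoids the block of $z$. This contradicts $(*)$, because that clique has at least $k$ vertices. Thus $Y'=Y$. Each component of $F$ is complete to a vertex of $Y$, and so lies in one block of $\cQ$. No two components fit in one block, so $\cQ=\cP$. By Lemma~\ref{basic}(d), $G$ is co-critical.\medskip

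For the lower bound we prove that every $(K_3,\T_k)$-co-critical graph $G$, of any order $n$, satisfies
\begin{equation}\label{low}
e(G)\ge\min\{f(n,k),\ s_k(n)+3n-70k-245\}.
\end{equation}
Choose $\cP$ and $H$ as in Section~\ref{tools}. By Lemma~\ref{basic}(c) and Corollary~\ref{notwins}, we may assume that there are twins $v,v'$, with neighborhood $\{y,z\}$ in $H$. Every vertex other than $y$ and $z$ lies outside $D(v)$ or outside $D(v')$, and is therefore adjacent in $H$ to $y$ or to $z$. If $D(y)=D(z)$, then this block is $\{y,z\}$, and moving $v$ into it gives an admissible partition of $G+vv'$. So $Y:=D(y)$ and $Z:=D(z)$ are distinct, and $yz\notin E(G)$.

As in the description of the graph $J$ in \cite{RS}, let
\[A:=N_H(y)\cap N_H(z),\qquad B:=N_H(y)\setminus A,\qquad C:=N_H(z)\setminus A.\]
Then $B_0:=Z\setminus\{z\}\subseteq B$ and $C_0:=Y\setminus\{y\}\subseteq C$. Put $B_1:=B\setminus B_0$ and $C_1:=C\setminus C_0$. The sets $A\cup B$ and $A\cup C$ are independent in $H$. Hence a vertex of $B$ and a vertex of $C$ are never linked, and so $B$ is complete to $C$ in $G$. Also, $Y$ is anti-complete to $C_1$ in $G$. Finally,
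\[e(H)=2n-4+\Phi,\qquad\text{where }\Phi:=e_H(B,C)-|B|-|C|.\]
Each of the following statements also holds with $(y,Y,B)$ and $(z,Z,C)$ interchanged.

\claim1 {\sl $|C|\ge k-2$ and $B_1\cup C_1\ne\emptyset$.}

\pf If $|C|\le k-3$, make $\{y,z\}\cup C$ a block, and partition $A\cup B$ as in $\cP$. Every edge inside $A\cup B$ lies in a block, so this partition is admissible. If $B_1=C_1=\emptyset$, split $Y\cup Z$ into two blocks of order at most $k-1$, one of which contains both $y$ and $z$. This partition is admissible because $A$ is then anti-complete to $B\cup C$. Both outcomes contradict Lemma~\ref{basic}(a).\qed

\claim2 {\sl No admissible partition arises from $\cP$ by moving a nonempty set $S\subseteq C_1$ into the block of $z$, and a possibly empty subset of $B_0$ into the block of $y$.}

\pf Let $c\in S$. We may assume that $v\notin D(c)$, so $cv\notin E(G)$. The common neighbors of $c$ and $v$ are $z$ and the vertices of $B_1\cap D(v)$. After the move, each of them shares a block with $c$ or with $v$. So $c$ and $v$ are not linked, contrary to Lemma~\ref{basic}(b).\qed

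\claim3 {\sl If $C_1\ne\emptyset$, then $|Y|+|Z|+|C_1|\ge2k-1$.}

\pf Suppose not. Then $|C_1|\le k-2$, since $|Y|+|Z|\ge k$. So we can move $C_1$ into the block of $z$, and part of $B_0$ into the block of $y$, in such a way that both blocks have order at most $k-1$. By (2), some triangle now meets three blocks. Every edge inside $A\cup B_1$ lies in a block. Hence the triangle consists of a vertex $w\in A\cup B_1$, a vertex $y'$ in the block of $y$, and a vertex $z'$ in the block of $z$. As $w$ has no neighbor in $B_0$, we have $y'\in Y$ and $z'\in\{z\}\cup C_1$. Since $Y$ is anti-complete to $C_1$, it follows that $z'=z$. But then $w\in A$, so $y'=y$ and $yz\in E(G)$, a contradiction.\qed

\claim4 {\sl If $|Y|,|Z|\le k-2$, then every $c\in C_1$ has at least $k-|Y|$ neighbors in $B_1$ in the graph $H$.}

\pf Let $D$ be a block meeting $C_1$, and move $D\cap C$ into $Z$. The neighbors of a moved vertex outside its new block lie in $A\cup B_1$, so no triangle meets three blocks. By (2), the new block must be too large. Thus $|D\cap C|\ge k-|Z|$. Symmetrically, $|D\cap B|\ge k-|Y|$ for every block $D$ meeting $B_1$.

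It now suffices to show that $c$ has at least one neighbor in $B_1$ in the graph $H$. If it has none, then all its neighbors in $G$ lie in $Z\cup D(c)$. Moving $c$ alone into $Z$ then gives an admissible partition, contrary to (2).\qed

Put $\Phi_0:=k^2-5k+5$, so that $f(n,k)=\binom{k-1}2+s_k(n-k+1)+2n-4+\Phi_0$.

Assume first that $|Y|=k-1$ or $|Z|=k-1$, say the former. If $B_1=\emptyset$, then (1) gives $|Z|=k-1$ and $C_1\neq\emptyset$. So by symmetry we may assume that $|Y|=k-1$ and $B_1\ne\emptyset$. By (3), $|B|\ge k-1$. In $H$, the set $C_0$ is complete to $B$, and each vertex of $C_1$ has a neighbor in $B$ by Lemma~\ref{mindeg}. Hence
\[\Phi\ge(k-2)|B|+|C_1|-|B|-|C|=(k-3)|B|-(k-2)\ge\Phi_0.\]
The blocks other than $Y$ contain at least $s_k(n-k+1)$ edges, so $e(G)\ge f(n,k)$.

Assume next that $|Y|=k-1-a$ and $|Z|=k-1-b$ with $a,b\ge1$. Then $u:=a+b\le k-2$, so $B_0$ and $C_0$ are nonempty. By (1) and (3), $|B_1|,|C_1|\ge u+1$. By (4), $e_H(B_1,C_1)\ge(u+1)(u/2+1)$. Substituting these bounds in
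\[\Phi=|B_0||C_0|-|B_0|-|C_0|+(|B_0|-1)|C_1|+(|C_0|-1)|B_1|+e_H(B_1,C_1)\]
gives
\begin{equation}\label{phi}
\Phi-\Phi_0\ge(u+1)(k-2)+ab-\frac{u(u+1)}2>0.
\end{equation}
If $n<k^2$, then $e(H)>2n+k^2-5k+1>3n-5k$, and \eqref{low} follows. So let $n\ge k^2$. Then $n':=n-|Y|-|Z|\ge3m^2/2$. We have
\[\eta(|Y|)+\eta(|Z|)=2\eta(k-1)-u\Big(k-1-\frac m2\Big)+\frac{a^2+b^2}2.\]
Together with \eqref{phi}, this yields
\begin{align*}
e(G)-f(n,k)&\ge\Phi-\Phi_0+\eta(|Y|)+\eta(|Z|)+\sigma(n')-\eta(k-1)-\sigma(n-k+1)\\
&\ge k-2+\frac{u(m-3)}2+\eta(k-1)+\sigma(n')-\sigma(n-k+1).
\end{align*}
Since $k\ge2m-1$, we have $k-2+\eta(k-1)\ge m^2-m-1$. By Lemma~\ref{sk}, $\sigma(n-k+1)-\sigma(n')\le(m^2-1)/2$. As $m\ge3$, it follows that $e(G)>f(n,k)$. This proves \eqref{low}.

It remains to compare the two terms in \eqref{low}. We have
\begin{equation}\label{gap}
f(n,k)-s_k(n)-2n=k^2-5k+1+\eta(k-1)+\sigma(n-k+1)-\sigma(n).
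\end{equation}
Modulo $m$, the number $n-k+1$ is congruent to $n+1$ or $n+2$. So for $n\ge k^2$, Lemma~\ref{sk} gives $\sigma(n-k+1)-\sigma(n)\le m+1\le(k+3)/2$. Also $\eta(k-1)\le(k-1)(k-2)/4$. Hence \eqref{gap} is at most $\frac54k^2-5k+3$, and the minimum in \eqref{low} is $f(n,k)$ when $n\ge\frac54k^2+65k+250$. The explicit formula follows from Lemma~\ref{sk}. This completes the proof of Theorem~\ref{exact}.\qed

\section{Proof of Theorem~\ref{range}}\label{s:range}

By Section~\ref{s:exact}, it suffices to find a co-critical graph with at most $s_k(n)+3n+O(k\log k)$ edges. For bounded $k$, the graph with $f(n,k)$ edges will do, by \eqref{gap} and Lemma~\ref{sk}. So we may assume that $k\ge8L+4$, where $L:=\lceil\log_2k\rceil+3$.

Let $F$ be a $\T_k$-saturated graph with $n$ vertices and $s_k(n)$ edges. Choose $27$ of its components, each of order at least $k/2$. Call the three smallest of these $X_i$ and the others $W_{i,j}$, where $i\in\mathbb Z_3$ and $j\in[8]$. Vertices outside these $27$ components are {\sl outer}. In $X_i$, choose distinct {\sl special} vertices $x_i$ and $y_{i,l,h}$, for $l\in\mathbb Z_3\setminus\{i\}$ and $h\in[2L]$. Let $U_i$ be the rest of $X_i$. The vertices of the sets $U_i$ and $W_{i,j}$ are {\sl plain}. We give {\sl type} $i$ to the vertices of $W_{i,j}$, type $i+1$ to those of $U_i$, and type $l$ to $y_{i,l,h}$. Thus no vertex of $X_i$ has type $i$.

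For each $i$ and each $j\in[4]$, choose an injection $w_j:U_i\to W_{i,j}$. We assign a set $\Lambda(w)\subseteq[2L]$ to each plain vertex $w$. The vertices $u$ of the sets $U_i$ receive distinct $L$-sets containing $1$, which is possible since $\binom{2L-1}{L-1}\ge2^{L-1}\ge3k$. Put $\Lambda(w_j(u)):=[2L]\setminus\Lambda(u)$, and give all other plain vertices the set $[2L]$. Two plain vertices then have disjoint sets if and only if they form a pair $u,w_j(u)$.

Let $G_0$ be obtained from $F$ by joining
\begin{itemize}
\item $x_l$ to all outer vertices and all vertices of type $l$;
\item each $u\in U_i$ to $w_1(u),\dots,w_4(u)$;
\item $y_{i,l,h}$ to every plain vertex $w$ with $h\in\Lambda(w)$ whose type is not $l$.
\end{itemize}
Let $\cP$ consist of the components of $F$. In its cross graph, each $x_l$ has an independent neighborhood, the special vertices $y_{i,l,h}$ are pairwise non-adjacent, the plain vertices induce a forest, and no $y_{i,l,h}$ is adjacent to both $u$ and $w_j(u)$. So $\cP$ is admissible.

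Let $\cQ$ be any admissible partition of $G_0$, and let $X_i'$ be its block containing $x_i$. By $(*)$, the set $X_i\setminus X_i'$, if nonempty, lies in a single block $X_i''$.

\claim1 {\sl Each $y_{i,l,h}$ lies in $X_i'$, and the three blocks $X_i'$ are distinct.}

\pf The adjacent vertices $x_i$ and $y_{i,l,h}$ have at least $2k$ common neighbors in $W_{i,5}\cup\dots\cup W_{i,8}$. Two blocks cannot cover these neighbors, so $y_{i,l,h}\in X_i'$.

Suppose that $X_i\not\subseteq X_i'$. For some $j\in[4]$, the clique $W_{i,j}$ has a vertex outside $X_i'\cup X_i''$. By $(*)$, it is then disjoint from $X_i''$. For each $u\in X_i\setminus X_i'$, the triangle $x_i\,u\,w_j(u)$ now forces $w_j(u)\in X_i'$. So in every case $X_i'$ has at least $|X_i|\ge k/2$ vertices in $X_i\cup\bigcup_jW_{i,j}$. These three sets are disjoint, so no two of the blocks $X_i'$ coincide.\qed

\claim2 {\sl $\cQ=\cP$.}

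\pf Two vertices in the same outer component are adjacent to all three vertices $x_i$. Two vertices $w,w'\in W_{i,j}$ are adjacent to $y_{i',l,h}$ whenever $h\in\Lambda(w)\cap\Lambda(w')$ and $l\notin\{i,i'\}$. By (1), in both cases the pair has common neighbors in three distinct blocks of $\cQ$, and so lies in one block. Thus each outer component and each $W_{i,j}$ lies in one block.

If $u\in X_i\setminus X_i'$, then the triangles $x_i\,u\,w_j(u)$ show that each of $W_{i,1},W_{i,2},W_{i,3}$ lies in $X_i'$ or in $X_i''$. This is impossible, since no two components of $F$ fit in one block. So $X_i\subseteq X_i'$, and the claim follows.\qed

An outer vertex is linked to each of its non-neighbors through some $x_l$. Let $w,w'$ be non-adjacent plain vertices, of types $l$ and $l'$. If $l=l'$, they are linked through $x_l$. Otherwise let $l''$ be the third type, and choose $h\in\Lambda(w)\cap\Lambda(w')$. They are linked through $y_{l,l'',h}$ unless $w'\in X_l$, and through $y_{l',l'',h}$ unless $w\in X_{l'}$. The two exceptions cannot both occur, since they would give $l'=l+1$ and $l=l'+1$ in $\mathbb Z_3$.

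Extend $G_0$ to a co-critical graph $G$ by Lemma~\ref{basic}(d). Every added edge joins a special vertex to a vertex that is not outer. There are $12L+3$ special vertices, and at most $27k$ vertices are not outer. Hence
\[e(G)\le s_k(n)+3n+12k+27k(12L+3)=s_k(n)+3n+O(k\log k).\]

Finally, fix $0<\varepsilon<1/4$, and let $n$ be a multiple of $m$ with $k^2\le n\le(\frac54-\varepsilon)k^2$. By Lemma~\ref{sk}, the quantity \eqref{gap} is $\frac54k^2+O(k)$. So $e(G)<f(n,k)$ when $k$ is large. This completes the proof of Theorem~\ref{range}.\qed

\section{Proof of Theorem~\ref{allt}}\label{s:allt}

We start with the construction. Let $n_0:=(2t-4)(2t-3)(k-1)$. The upper bound is trivial when $n\le n_0$, so let $n>n_0$.

Take $2t-4$ {\sl hubs} $x_{i,a}$, where $i\in[t-2]$ and $a\in\mathbb Z_2$, and join $x_{i,a}$ to $x_{j,b}$ whenever $i\ne j$. A vertex of {\sl type} $\tau\in\mathbb Z_2^{t-2}$ will be joined to the $t-2$ hubs $x_{i,\tau_i}$, which form a clique. Write $\mathbf a=(a,\dots,a)$, let $e_1,\dots,e_{t-2}$ be the unit vectors, and put $T_a:=\{\mathbf a,\mathbf a+e_1,\dots,\mathbf a+e_{t-2}\}$. Any $j$ distinct members of $T_a$ fail to agree in at least $j-1$ coordinates.

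For each hub $x=x_{i,a}$, add a clique $C_x$ of $k-2$ vertices of type $\mathbf a+e_i$, and join it to $x$. Put $X_x:=\{x\}\cup C_x$. Add two further disjoint cliques $L_x$ and $L_x'$, both complete to $C_x$. Each of them consists of $t-2$ groups of $k-1$ vertices, one group for each type in $T_a\setminus\{\mathbf a+e_i\}$. All these types have $i$th coordinate $a$. So $X_x\cup L_x$ and $X_x\cup L_x'$ are cliques of order $(t-1)(k-1)$. We have used $n_0$ vertices. Finally, add a $\T_k$-saturated graph $F$ with $n-n_0$ vertices and $s_k(n-n_0)$ edges, and join it to all hubs. Call the resulting graph $G_0$.

Let $\cP$ consist of the sets $X_x$, the groups, and the components of $F$. Consider a clique in its cross graph. It has at most $t-2$ hubs. If it meets $F$, it has just one vertex that is not a hub. If it has $j\ge1$ typed vertices, then their types are distinct members of one set $T_a$, so it has at most $t-2-(j-1)$ hubs. Hence $\cP$ is admissible.

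Let $\cQ$ be any admissible partition. A clique of order $(t-1)(k-1)$ meets at most $t-1$ blocks, and so is a union of blocks of order $k-1$. Therefore $X_x=(X_x\cup L_x)\cap(X_x\cup L_x')$ is a block of $\cQ$. Every remaining block of $\cP$ is a clique that is complete to a $K_{t-2}$ of hubs. These hubs lie in distinct blocks $X_x$, so the clique lies in a single block of $\cQ$. No two blocks of $\cP$ fit in one block, so $\cQ=\cP$.

Each vertex of $F$ is linked, through the hubs, to each of its non-neighbors. Lemmas~\ref{basic}(d) and \ref{sk} now give a co-critical graph with at most
\[\binom{n_0}{2}+(2t-4)n+s_k(n-n_0)\le\frac{4t-9+m}{2}\,n+O_t(k^2)\]
edges.

For the lower bound, combine Lemma~\ref{basic}(c), Lemma~\ref{mindeg}, and Lemma~\ref{count} with $q=2t-4$. They show that every co-critical graph has at least $s_k(n)+(2t-4)n-O_t(k)$ edges. By Lemma~\ref{sk}, this completes the proof of Theorem~\ref{allt}.\qed

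\section{Proof of Theorem~\ref{false}}\label{s:false}

Fix $t\ge4$. Call a red/blue edge-coloring {\sl good} if it has no monochromatic $K_t$. We force colorings by means of the signal senders of Burr, Erd\H os and Lov\'asz \cite{BEL}, and the graph $M$ below is a variant of their graph for the minimum degree problem. The additional difficulty here is that every vertex of every sender must itself be attached to one small set of vertices, without spoiling the coloring. The following notion takes the place of the types in Section~\ref{s:allt}.

A {\sl code} over $\Sigma$ for an edge-colored graph $\Gamma$ is a sequence of maps $f_1,\dots,f_{t-2}:V(\Gamma)\to\Sigma$ such that, for every nonempty monochromatic clique $J$, at most $t-1-|J|$ of the maps are constant on $J$. Put $\kappa:=(2t)^{\log_2(2t)}$.

\begin{lem}\label{code}
A complete graph with a good coloring has a code over a set of size at most $\kappa^2$.
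\end{lem}

\pf Fix a color $\chi$. We define maps $g_1,\dots,g_{t-2}$ from the vertex set to $[t]$ so that, for $0\le a\le t-2$, no $K_{t-a}$ of color $\chi$ lies in a level set of $(g_1,\dots,g_a)$. This holds for $a=0$. Given a level set $X$ of $(g_1,\dots,g_{a-1})$, choose a maximal clique $\{q_1,\dots,q_p\}\subseteq X$ of the other color. Then $p\le t-1$. Let $g_a=t$ on this clique. For every other $w\in X$, let $g_a(w)$ be an index $i$ such that $wq_i$ has color $\chi$. The clique has no edge of color $\chi$. A $K_{t-a}$ of color $\chi$ in any other new level set would extend to a $K_{t-a+1}$ of that color in $X$. So the property is preserved.

We now encode these maps by polynomials, as in priority encoding \cite{PET}. Take a prime $\ell$ with $t\le\ell\le2t$, view $[t]$ as a subset of $\mathbb F_\ell$, and put $g_a=0$ for $a>t-2$. For integers $0\le j\le\log_2t$ and $i\in[t-2]$, let
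\[P_{j,w}(x):=\sum_{a=2^j}^{2^{j+1}-1}g_a(w)\,x^{a-2^j},\qquad f_i^\chi(w):=\big(P_{j,w}(i)\big)_{j}.\]
The maps $f_i^\chi$ take values in a set of size at most $\kappa$. Suppose that $a$ of them are constant on a set $J$. Whenever $2^j\le a$, the polynomial $P_{j,w}$ has degree less than $a$, and so is the same for all $w\in J$. Hence $g_1,\dots,g_a$ are constant on $J$. If $J$ is a clique of color $\chi$ with $|J|\ge2$, this rules out $a=t-|J|$. So the maps $f_i:=(f_i^{\rm red},f_i^{\rm blue})$ form a code.\qed

Let $\lambda:=r(K_{t-1},K_t)-1$.

\begin{lem}\label{W}
There is a graph $W$ with the following properties.
\begin{itemize}
\item[(a)] In every $2$-coloring of $V(W)$, some color class contains a $K_\lambda$.
\item[(b)] $W$ has an edge-coloring with no red $K_{t-1}$ and no blue $K_t$ that has a code over a set of size at most $\kappa^4$.
\end{itemize}
\end{lem}

\pf We use the deletion method of Erd\H os and Hajnal \cite{EH}. Let $V(W):=[\lambda]^2\times[h]$, with $h$ large, and call each set $\{(i,j)\}\times[h]$ a {\sl cell}. A set of $\lambda$ vertices, or of $\lambda$ cells, is a {\sl transversal} if its first coordinates are all distinct or its second coordinates are all distinct. Form a hypergraph by choosing each transversal of vertices independently with probability $h^{5/4-\lambda}$.

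The expected number of cycles of length two or three is $O(h^{3/4})$. Given a transversal of cells, and a subset of size at least $h/2$ in each of its cells, the expected number of hyperedges meeting all these subsets is at least $2^{-\lambda}h^{5/4}$. There are $2^{O(h)}$ such choices. By the inequalities of Markov and Chernoff, there is an outcome with at most $h$ short cycles in which every choice has more than $h$ such hyperedges. Delete one hyperedge from each short cycle. Let $W$ be the union of the complete graphs on the remaining hyperedges. Every clique of $W$ of order at least two then lies in a unique hyperedge.

Given a red/blue coloring of $V(W)$, give each cell a majority color. Either every first coordinate occurs in a red cell, or for some first coordinate all $\lambda$ cells are blue. In both cases there is a monochromatic transversal of cells, and so a monochromatic hyperedge. This proves (a).

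Color the complete graph on $[\lambda]$ with no red $K_{t-1}$ and no blue $K_t$, and let $(f_a)$ be a code for it from Lemma~\ref{code}. Copy this coloring to each hyperedge, using one of the first two coordinates in which that hyperedge is injective. The maps $(i,j,x)\mapsto(f_a(i),f_a(j))$ form a code for $W$, which proves (b).\qed

To {\sl place a sender} on an induced path $uxu'$ is to add a new copy of $W$ that is complete to $\{u,x,u'\}$.

\claim1 {\sl In every good coloring of the resulting graph, $xu$ and $xu'$ have the same color.}

\pf By Lemma~\ref{W}(a), $x$ is joined to a $K_\lambda$ of $W$ in a single color, say red. If $xu$ were red, then the red neighborhood of $x$ would contain a $K_{\lambda+1}$, and hence a red $K_{t-1}$ or a blue $K_t$. So $xu$ is blue, and likewise $xu'$.\qed

Conversely, suppose that $xu$ and $xu'$ are blue. Color $W$ as in Lemma~\ref{W}(b), and color all edges from $W$ to $\{u,x,u'\}$ red. Then no monochromatic $K_t$ meets $W$. If $xu$ and $xu'$ are red, reverse these colors. We call this the {\sl standard} coloring of the sender.

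Let $M_{\rm red}$ be a complete graph whose vertices are partitioned into sets $R_1,\dots,R_{t-2}$ of order $t-1$ and a set $Z$ of order $t-2$. Color the edges inside these sets red and all other edges blue. Give each vertex $\mu$ a color $\chi(\mu)$ and an index $i(\mu)\in[t-2]$ as follows. The vertices of $R_i$ are blue and have index $i$. The vertices of $Z$ are red and have distinct indices. Let $M_{\rm blue}$ be a copy with all vertex and edge colors reversed, and let $M$ be the disjoint union of $M_{\rm red}$ and $M_{\rm blue}$. The edge-coloring of $M$ is good, and the next statement is immediate.

\claim2 {\sl If all vertices and edges of a clique of $M$ have the same color, then its vertices have distinct indices.}

\claim3 {\sl If a graph with a good coloring contains $M$, with the above edge-coloring or its reverse, then no two adjacent vertices outside $M$ are both complete to $M$.}

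\pf By symmetry, assume that the coloring is not reversed. Let $w$ be complete to $M$. In $M_{\rm red}$, it has a blue neighbor in each $R_i$. A blue neighbor in $Z$ would complete a blue $K_t$. So $w$ is joined in red to the red clique $Z$ of order $t-2$. Hence two such vertices cannot be joined by a red edge. The same argument in $M_{\rm blue}$ excludes a blue edge.\qed

We now build an edge-colored graph $G_0$. Let $\Sigma$ consist of the set in Lemma~\ref{W}(b) and two new symbols. Let $N_1$ and $N_2$ be disjoint copies of the graph on $V(M)\times\Sigma$ in which $(\mu,\alpha)$ and $(\mu',\alpha')$ are adjacent exactly when $\mu\mu'\in E(M)$, the edge having the color of $\mu\mu'$. The number of vertices in $N_1\cup N_2$ is
\[d:=2\,|V(M)|\,|\Sigma|\le4t^2(\kappa^4+2)\le(2t)^{4\log_2(2t)+3}.\]

For each $h\in\{1,2\}$ and each color $\chi$, add a vertex $c=c_{h,\chi}$. For each edge $e=ab$ of $N_h$ of color $\chi$, with its ends in a fixed order, add a vertex $p_e$ and join it to $b$ and $c$ in color $\chi$. Place a sender, with its standard coloring, on each of the paths $a\,b\,p_e$ and $b\,p_e\,c$, and on each path $p_e\,c\,p_{e'}$. Let $\Gamma_h$ be the graph induced by all the vertices added for $N_h$.

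Before the senders are placed, the vertices $p_e$ and $c_{h,\chi}$ lie in no triangle. So the coloring induced on $V(N_h)\cup V(\Gamma_h)$ is good. Moreover, $\Gamma_h$ has a code $(f_i)$ over $\Sigma$. On each copy of $W$ we use the code of Lemma~\ref{W}(b). In every map, we give the first new symbol to all vertices $p_e$, and the second to both vertices $c_{h,\chi}$. This is a code because no map is constant on a clique of order at least two that is not contained in a copy of $W$.

Next, for each $w\in V(\Gamma_h)$ and each $\mu\in V(M)$, join $w$ in color $\chi(\mu)$ to the vertex $(\mu,f_{i(\mu)}(w))$ of the {\sl other} graph $N_{3-h}$. Thus $w$ is complete to a copy of $M$ in $N_{3-h}$. The number $n_0$ of vertices used so far depends only on $t$. For $n>n_0$, add an independent set $S$ of $n-n_0$ vertices. Join each of them to every vertex $(\mu,\alpha)$ of $N_1\cup N_2$, in color $\chi(\mu)$. This defines $G_0$.

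\claim4 {\sl The coloring of $G_0$ is good.}

\pf There are no edges between $N_1$ and $N_2$, or between any two of $\Gamma_1$, $\Gamma_2$ and $S$. By (2), a monochromatic clique meeting $S$ has at most $t-2$ other vertices. We have already dealt with cliques inside $V(N_h)\cup V(\Gamma_h)$. It remains to consider a monochromatic clique $J\cup K$ with $\emptyset\ne J\subseteq V(\Gamma_h)$ and $K\subseteq V(N_{3-h})$. By (2), the vertices of $K$ have distinct indices. For each of these indices $i$, the map $f_i$ is constant on $J$. Hence $|K|\le t-1-|J|$.\qed

\claim5 {\sl If $v\in S$ and $w\neq v$ is not adjacent to $v$, then $G_0+vw$ has no good coloring.}

\pf Suppose that it has one. By (1), any two edges of $N_h$ that originally had the same color still have the same color. Since $N_h$ contains a $K_t$, both colors occur in it. So each $N_h$ carries its original coloring or the reverse. The vertex $w$ lies in $S$, $\Gamma_1$ or $\Gamma_2$. Hence some copy of $M$ in $N_1$ or $N_2$ is complete to both $v$ and $w$, contrary to (3).\qed

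By (4), we may add edges to $G_0$ until we reach a graph $G$ that is edge-maximal subject to having a good coloring. By (5), no added edge meets $S$. So $G$ is $(K_t,K_t)$-co-critical, every vertex of $S$ has degree $d$, and $e(G)\le dn+\binom{n_0}2$. This completes the proof of Theorem~\ref{false}.\qed

\noindent{\bf Conclusion.} Three questions are left open. Below the threshold of Theorem~\ref{exact}, we do not have the exact value of $sat(n,\Rm(K_3,\T_k))$, and we do not know whether the logarithm in Theorem~\ref{range} is needed. For $t\ge4$, the additive term in Theorem~\ref{allt} is undetermined. Finally, Theorem~\ref{false} says nothing about Conjecture~\ref{HTC} for small cliques, and it would be interesting to decide whether its bound on $d$ can be made polynomial in $t$.

\end{document}
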